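# Distribution Estimation under High-Dimensional Noise: Minimax Rates and the Computational Role of the Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax theory explains the success of generative models by the low intrinsic dimension $d$ of the data. That theory mostly concerns exact or nearly exact samples in a fixed ambient dimension. We study $n$ samples in $\mathbb R^D$ with Gaussian noise of variance $\sigma^2$ per coordinate, so that the total noise $\sigma\sqrt D$ may far exceed the diameter of the data. We determine the minimax Wasserstein rate, uniformly in $(n,D,\sigma)$ and up to powers of $\log n$, for two models: smooth distributions on an unknown $\beta$-smooth submanifold, and laws of arbitrary $\beta$-smooth generators. In both, the ambient dimension enters only through the term $(\sigma^2D/n)^{\beta/(2\beta+d)}$. On submanifolds we attain the rate in polynomial time. For generators we prove, under a bipartite planted clique conjecture, that there are regimes in which no polynomial-time estimator comes within a power of $n$ of it. On an open set of scalings the two models have the same minimax rate, while the best polynomial-time exponent for generators is that of $(\sigma^2\sqrt{D/n})^{\beta/(2\beta+d)}$. There, manifold structure gives no statistical advantage over a smooth generator, but it makes the optimal rate computable.

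**Keywords:** generative model, manifold, minimax rate, high-dimensional noise, statistical–computational gap, planted clique.

## 1 Introduction

There are two standard ways to say that high-dimensional data have low intrinsic dimension. One assumes that the data lie on a regular submanifold. The other assumes only that they are a smooth image $g(U)$ of a low-dimensional latent variable, where $g$ may fold, pinch or cross itself. Tang and Yang (2023) found the minimax rate of distribution estimation in the first model. Stéphanovitch, Aamari and Levrard (2024) obtained the same rate in the second, at matching smoothness and up to logarithms. The exponents do not involve the ambient dimension $D$.

These results leave three questions open.

1. *What does the ambient dimension cost?* Their constants depend on $D$, and the noise tolerated by Tang and Yang has norm at most $n^{-1/2-\beta/d}$. A small perturbation of each pixel of an image already has a far larger norm.
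2. *Can the optimal rate be computed?* Tang and Yang leave this for future work. With substantial noise in growing dimension, neither the rate nor an optimal algorithm has been available.
3. *What does the manifold contribute,* if a smooth generator alone gives the same rate?

We answer these questions for the $1$-Wasserstein loss in the model
$$Y_i=X_i+\sigma Z_i,\qquad X_i\sim\mu,\qquad Z_i\sim N(0,I_D),\qquad i=1,\dots,n,\tag{1}$$
with all variables independent. Let $\beta$ be the smoothness of the manifold or generator, and $\alpha\le\beta-1$ that of the density on the manifold. Up to logarithmic factors and truncation at $1$, the minimax rates are
$$\begin{aligned}\text{submanifolds:}&\quad n^{-\frac12}+n^{-\frac{\alpha+1}{2\alpha+d}}+\Big(\frac{\sigma^2D}{n}\Big)^{\frac{\beta}{2\beta+d}}+\sigma^{\alpha+1},\\ \text{generators:}&\quad n^{-\frac12}+n^{-\frac{\beta}{2\beta+d-2}}+\Big(\frac{\sigma^2D}{n}\Big)^{\frac{\beta}{2\beta+d}}+\sigma .\end{aligned}$$
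No constant depends on $D$ or $\sigma$. The first rate is attained in polynomial time. The second in general is not, assuming the partite bipartite planted clique conjecture of Brennan and Bresler (2020). All our other results are unconditional.

The difference has a geometric cause. A regular submanifold is almost flattened into a *constant* number of principal components. These components supply charts, after which the remaining coordinates are learned by regression. A smooth generator can instead send many short excursions from one point into unrelated directions. Learning them amounts to clustering a Gaussian mixture below its spectral threshold.

### 1.1 Related work

**Generative model learning.** Rates for smooth generators were given by Schreuder, Brunel and Dalalyan (2021), Chae (2022) and Stéphanovitch et al. (2024). The noiseless part of our generator rate is due to the last paper for fixed $D$, with the torus as latent space. We borrow from Chae the use of one optimal discriminator for each pair of candidate generators. The noisy bounds of Schreuder et al. and of Block et al. (2022) contain the size of the noise as an additive term, so they are uninformative when $\sigma\sqrt D\gtrsim1$.

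**Estimation on manifolds.** Divol (2022) obtained minimax Wasserstein rates under small bounded noise normal to the manifold. Azangulov, Deligiannidis and Rousseau (2024) and Fu et al. (2026) analyze diffusion models trained on exact samples, with explicit dependence on $D$. Fefferman et al. (2019) and Yao et al. (2023) fit manifolds under Gaussian noise, to an accuracy set by the noise level. The former paper also begins with principal components. Genovese et al. (2012) and Capitao-Miniconi, Gassiat and Lehéricy (2023) study a fixed noise level in fixed dimension, where the rates are logarithmic. Our regression step adapts the errors-in-variables local polynomials of Delaigle, Fan and Carroll (2009). To our knowledge, the joint rate in $(n,D,\sigma)$ is new for both models.

**Computational lower bounds.** A gap for clustering many Gaussians was conjectured by Lesieur et al. (2016). Even, Giraud and Verzelen (2024, 2025) established it for low-degree polynomials, and their threshold guided our construction. Our lower bound is a reduction, in the tradition of Berthet and Rigollet (2013), and so applies to every efficient algorithm. It uses the Gaussianization of Ma and Wu (2015) and a random version of the block rotations of Brennan and Bresler (2020).

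### 1.2 Organization

Section 2 defines the models and the computational assumption. Section 3 states the results and constructs the estimators. Section 4 proves the theorems, and Section 5 discusses what remains open. The lemmas are proved in the Appendix.

## 2 Background and Problem Formulation

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The open ball with center $x$ and radius $t$ is $B(x,t)$, and $B_t$ is the centered ball in $\mathbb R^d$. The standard Gaussian density is $\phi$.

Fix $d\ge1$, $\beta>1$, $0<\alpha\le\beta-1$ and $L\ge L_0(d,\alpha,\beta)$, with $L_0$ sufficiently large. Put $s=\lceil\beta\rceil-1$. The norm $\|F\|_{C^\beta}$ is the sum of the sup norms of the derivatives of order at most $s$ and the $(\beta-s)$-Hölder seminorms of those of order $s$. Values of $F$ are always measured in the *Euclidean* norm.

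Constants $c,C$, including those in $\lesssim$ and $\asymp$, depend only on $(d,\alpha,\beta,L)$. Set $\Lambda=\log n$, and write $x\lessapprox y$ for $x\le C\Lambda^Cy$. An event holds *with overwhelming probability* (w.o.p.) if, for every $A$, it fails with probability $O(n^{-A})$, uniformly in $(\mu,D,\sigma)$. Polynomially many such events may be intersected.

### 2.2 Generative models and smooth submanifolds

The **generator class** is
$$\mathcal G=\big\{g_\#{\rm Unif}[0,1]^d:\ g:[0,1]^d\to\mathbb R^D,\ \|g\|_{C^\beta}\le L\big\}.$$

The **manifold class** $\mathcal P$ consists of the probability measures $\mu$ whose support $\mathcal M\subset B(0,L)$ is a compact $d$-dimensional submanifold without boundary, with the following property. For each $x\in\mathcal M$, let $E_x$ be a $D\times d$ matrix whose columns form an orthonormal basis of the tangent space. There is a map $G_x:B_{1/L}\to\mathcal M$ such that:

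1. $G_x(0)=x$, $\ E_x^\top(G_x(u)-x)=u$, and $\|G_x\|_{C^\beta}\le L$;
2. $\mathcal M\cap B(x,1/L)\subset G_x(B_{1/L})$;
3. on $G_x(B_{1/L})$, the measure $\mu$ is the pushforward of a density $p_x\ge1/L$ with $\|p_x\|_{C^\alpha}\le L$.

This is the model of Tang and Yang written in tangent coordinates, with norms that remain meaningful as $D$ grows. It implies $\mu(B(x,t))\ge ct^d$ for $x\in\mathcal M$ and $t\le1$.

### 2.3 Adversarial loss and efficient estimators

The loss is $W_1(\mu,\nu)=\sup\int f\,d(\mu-\nu)$, where the supremum runs over $1$-Lipschitz discriminators. For a class $\mathcal C$, with $\sigma$ known, set
$$\mathfrak R(\mathcal C)=\inf_{\hat\mu}\sup_{\mu\in\mathcal C}\mathbb E\,W_1(\hat\mu,\mu).$$

An estimator is **efficient** if it is a randomized algorithm, running in time polynomial in $n$ and $D$, that outputs a polynomial-time sampler for $\hat\mu$. The polynomial may depend on the fixed parameters. As is customary, we allow real arithmetic, spectral decompositions and draws from explicit distributions.

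### 2.4 The planted clique assumption

Fix $a>0$ and $0<\delta<\min(1,a)/2$. Put
$$D=\lfloor n^a\rfloor,\quad k_1=\lfloor n^{1/2-\delta}\rfloor,\quad k_2=\lfloor D^{1/2}n^{-\delta}\rfloor,\quad B=\lceil n/k_1\rceil,\quad N=k_1B.$$
Divide the rows of a matrix $\mathsf A\in\{0,1\}^{N\times D}$ into $k_1$ known blocks of size $B$. Under $H_0$ the entries are independent fair bits. Under $H_1$ we also choose a set $S$ consisting of one uniform row from each block, and a uniform set $T$ of $k_2$ columns, and we set the entries in $S\times T$ to $1$.

**Assumption BPC.** For every such $(a,\delta)$, no randomized polynomial-time test between $H_0$ and $H_1$ has both error probabilities tending to zero.

This is the $k$-BPC conjecture of Brennan and Bresler (2020, Section 2), weakened by a polynomial margin. We do not know whether it follows from the ordinary planted clique conjecture.

## 3 Minimax Rate of Convergence

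Write $\varepsilon_{\rm hd}=(\sigma^2D/n)^{\beta/(2\beta+d)}$ and
$$r_{\mathcal P}=1\wedge\big(n^{-\frac12}+n^{-\frac{\alpha+1}{2\alpha+d}}+\varepsilon_{\rm hd}+\sigma^{\alpha+1}\big),\qquad r_{\mathcal G}=1\wedge\big(n^{-\frac12}+n^{-\frac{\beta}{2\beta+d-2}}+\varepsilon_{\rm hd}+\sigma\big).$$

**Theorem 1 (Minimax rates).** *For all $n\ge3$, $D>d$ and $\sigma\ge0$:*

1. *$r_{\mathcal P}\lessapprox\mathfrak R(\mathcal P)\lessapprox r_{\mathcal P}$, and an efficient estimator attains the upper bound;*
2. *$r_{\mathcal G}\lessapprox\mathfrak R(\mathcal G)\lessapprox r_{\mathcal G}$.*

The first two terms of each rate are the noiseless ones. The third is the cost of locating the support in $D$ dimensions. The fourth is the cost of deconvolution along the support.

**Remark 1.** The risk is polynomially small whenever $\sigma$ and $\sigma^2D/n$ are. The noise vectors may thus be almost $\sqrt n$ times longer than the diameter of the support. The number of samples needed for a given accuracy is at most linear in $D$, up to logarithms, and is independent of $D$ when $\sigma=0$. For $\alpha=\beta-1$ and $d\ge2$, the noiseless rate on $\mathcal P$ persists until $\sigma\sqrt D$ reaches $n^{-1/(2\beta+d-2)}$, and no further.

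Below we use up to three independent samples of size $n$, which changes only constants. Each estimator is finally pushed onto the closed ball of radius $L$ by the nearest-point map. This cannot increase the loss, and it bounds the loss by $2L$.

### 3.1 Minimax-optimal estimation on submanifolds in polynomial time

Choose a small constant $\rho$, a constant $\eta\ll\rho$, and then a large constant $k_0$. Set
$$h=\max\Big\{2\sigma,\ \Big(\frac{\sigma^2D}{n}\Big)^{\frac1{2\beta+d}},\ \Big(\frac{\Lambda^3}{n}\Big)^{\frac1d}\Big\},\qquad h'=\max\Big\{2\sigma,\ \Big(\frac{\Lambda^3}{n}\Big)^{\frac1{2\alpha+d}}\Big\}.$$

We need kernels that undo the tangential noise. Given a polynomial $q$ on $\mathbb R^d$, write $q\phi=\tilde q(\partial)\phi$ with $\tilde q$ a polynomial. For $0\le\lambda\le1/2$, let $K_q^\lambda$ be $\tilde q(\partial)$ applied to the $N(0,(1-\lambda^2)I_d)$ density. For $\xi\sim N(0,I_d)$,
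$$\mathbb E K^\lambda_q(t+\lambda\xi)=q(t)\phi(t),\qquad |K_q^\lambda(t)|+|\nabla K_q^\lambda(t)|\le C_qe^{-|t|^2/4}.\tag{2}$$
We apply this notation entrywise to arrays of polynomials. Let $\psi(t)$ be the vector of monomials of degree at most $s$, beginning with $1$. Choose $q_0$ so that $q_0\phi$ has integral one and vanishing moments of orders $1,\dots,\lceil\alpha\rceil+1$.

**Step 1** (Encoder). Let $P$ project onto the top $k_0\wedge D$ eigenvectors of $\sum_iY_iY_i^\top$, computed from the first sample.

**Step 2** (Charts and partition of unity). Call the points $PY_i$ of the second sample the *cloud*. Let $\{c_m\}$ be a maximal $\rho$-separated subset of it. From the vectors $y-c_m$, with $y$ a cloud point in $B(c_m,\rho)$, select $d$ vectors greedily, each farthest from the span of the previous ones. Orthonormalize them to obtain a $D\times d$ matrix $E_m$. Put
$$\theta_m(x)=\frac{(3\rho-|x-c_m|)_+}{\max\{\rho,\ \sum_l(3\rho-|x-c_l|)_+\}}.$$

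**Step 3** (Decoders and densities). In the third sample let $I_m=\{i:|PY_i-c_m|\le20\rho\}$, and put
$$W_i=E_m^\top(Y_i-c_m),\qquad V_i=(I-E_mE_m^\top)(Y_i-c_m).$$
For $z\in B_{3\rho}$, with $T_i=(W_i-z)/h$, define
$$\hat B=\frac1{nh^d}\sum_{i\in I_m}K^{\sigma/h}_{\psi\psi^\top}(T_i),\qquad \hat b=\frac1{nh^d}\sum_{i\in I_m}K^{\sigma/h}_{\psi}(T_i)V_i^\top,$$
$$\hat G_m(z)=c_m+E_mz+(\text{first row of }\hat B^{-1}\hat b)^\top,\qquad \hat p_m(z)=\frac1{nh'^d}\sum_{i\in I_m}K_{q_0}^{\sigma/h'}\Big(\frac{W_i-z}{h'}\Big).$$

**Step 4** (Gluing). Let $\mathcal Z=n^{-3}\mathbb Z^d\cap B_{3\rho}$. The estimator is the normalization of
$$\nu=n^{-3d}\sum_m\sum_{z\in\mathcal Z}\theta_m(\hat G_m(z))\,\hat p_m(z)\,\delta_{\hat G_m(z)}.$$

We return $\delta_0$ if $h\vee h'>\Lambda^{-2}$, if a step is undefined, or if a weight is negative. The procedure uses only greedy selection and linear algebra, and it is efficient.

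### 3.2 Minimax-optimal estimation for generators

Let $\ell=\lceil r_{\mathcal G}^{-1/\beta}\rceil$, and divide $[0,1]^d$ into $K=\ell^d$ congruent cubes. A *piecewise polynomial* is a map of degree at most $s$ on each cube. Let $N_s$ be the length of $\psi$.

**Step 1** (Denoising). In each of two samples separately, minimize $\sum_i|Y_i-\gamma(u_i)|^2$ over piecewise polynomials $\gamma$ and points $u_i\in n^{-1}\mathbb Z^d\cap[0,1]^d$. Let $\hat X_i$ be the fitted value, projected onto the ball of radius $L$.

**Step 2** (Candidates). Consider the maps that on each cube, in rescaled coordinates $t\in[0,1]^d$, have the form $\sum_{j\le N_s}q_j(t)\hat X_{i_j}$. Here the $i_j$ index the first sample. Each $q_j$ has degree at most $s$ and coefficients in $n^{-1}\mathbb Z\cap[-C_0,C_0]$, for a large constant $C_0$. Let $\mathcal N$ be the set of pushforwards of the uniform law under these maps. Then $\log|\mathcal N|\lesssim K\Lambda$.

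**Step 3** (Adversarial selection). For each pair in $\mathcal N$, choose a $1$-Lipschitz function attaining their $W_1$ distance. Call the resulting family $\mathcal F$. Using the second sample, let $\hat\mu$ minimize over $\nu\in\mathcal N$
$$\mathcal J(\nu)=\max_{f\in\mathcal F}\Big|\int f\,d\nu-\frac1n\sum_if(\hat X_i)\Big|.$$

This procedure involves exhaustive search. The next result shows that inefficiency cannot be avoided in general.

### 3.3 Computational limits for generators

Put $\tau=\sigma^2\sqrt{D/n}$ and
$$r_{\rm comp}=\min\big\{1,\ \sigma D^{1/4},\ \tau^{\frac\beta{2\beta+d}}\big\}.$$

**Theorem 2 (Computational lower bound).** *Assume BPC. Fix $a>0$, $b\ge0$ and $\epsilon>0$, and let $D=\lfloor n^a\rfloor$ and $\sigma=n^{-b}$. No efficient estimator satisfies*
$$\sup_{\mu\in\mathcal G}\mathbb E\,W_1(\hat\mu,\mu)=O(n^{-\epsilon}r_{\rm comp}).$$

**Theorem 3 (Efficient upper bound).** *Suppose $D\le n$ and $D^{-1/2}\le\sigma\le1$, and put $K_*=\tau^{-d/(2\beta+d)}$. An efficient estimator satisfies*
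$$\sup_{\mu\in\mathcal G}\mathbb E\,W_1(\hat\mu,\mu)\lessapprox\tau^{\frac\beta{2\beta+d}}+\sigma K_*^{1/4}+(K_*/n)^{\frac1{d+2}}.$$

**Corollary 1 (Separation).** *There is $b_0>0$ such that the following holds for $D=\lfloor n^a\rfloor$ and $\sigma=n^{-b}$, whenever $0<b<b_0$ and $0<1-a<2bd/(2\beta+d)$. Up to logarithms, both classes have minimax rate $(\sigma^2D/n)^{\beta/(2\beta+d)}$, and on $\mathcal P$ this rate is attained efficiently. On $\mathcal G$, an efficient estimator attains the polynomially slower rate*
$$\big(\sigma^2\sqrt{D/n}\big)^{\beta/(2\beta+d)}.$$
*Under BPC, no efficient estimator improves on it by a power of $n$.*

**Remark 2.** The gap also appears for noise of unit length. Take $\sigma\sqrt D=1$, $\alpha=\beta-1$, $d>2\beta$ and $D\asymp n^{2\beta/d}$. Both minimax rates are then $n^{-\beta/(2\beta+d)}$, whereas $r_{\rm comp}\asymp n^{-\beta/(2d)}$. For $d\gg\beta$, efficient estimators lose about half of the exponent on $\mathcal G$ and none of it on $\mathcal P$.

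## 4 Proof of Main Results

We may assume that $n$ is large. Indeed, for bounded $n$ the upper bounds are trivial, and the lower bounds follow from Section 4.1.1.

### 4.1 Proof of the minimax lower bounds in Theorem 1

We use Assouad's lemma (Tsybakov, 2009, Section 2.7) in the following form. Suppose that laws indexed by a binary cube of dimension $M$ satisfy $W_1(\mu_\omega,\mu_{\omega'})\ge\Delta\,{\rm Ham}(\omega,\omega')$. Suppose also that neighbouring indices give sample laws with Kullback–Leibler divergence at most $1/2$. Then the minimax risk is at least $cM\Delta$.

It suffices to perturb the uniform law on $[0,1]^d\times\{0\}$. To obtain members of $\mathcal P$, fix a smooth convex hypersurface in $\mathbb R^{d+1}$ with a flat face containing $[-1,2]^d\times\{0\}$. Take its uniform law, and replace its conditional law on the unit cube by the perturbed one. This multiplies $W_1$ distances by a fixed constant and does not increase divergences.

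Our perturbations vanish smoothly at the boundary of the cube. They are small in $C^\alpha$ for the density and in $C^\beta$ for the support. By the inverse function theorem in $\mathbb R^d$, the resulting laws lie in $\mathcal P$ when $L\ge L_0$, uniformly in $D$.

Fix a nonzero $\chi\in C_c^\infty((0,1)^d)$. For an integer $\ell$, put $h=1/\ell$ and $\chi_k(u)=\chi(\ell u-k)$, where $k\in\{0,\dots,\ell-1\}^d$. Define $(\partial_1\chi)_k$ in the same way.

#### 4.1.1 Lower bounds of $n^{-1/2}$ and $n^{-(\alpha+1)/(2\alpha+d)}$

Take $\ell=1$ or $\ell=\lfloor n^{1/(2\alpha+d)}\rfloor$. Put $A=c(nh^d)^{-1/2}\le ch^\alpha$ and
$$p_\omega=1+A\sum_k\omega_k(\partial_1\chi)_k,\qquad\omega_k\in\{0,1\}.$$
Neighbours have sample divergence $\lesssim nA^2h^d=c^2$, even without noise. The discriminator $h\sum_k(\omega_k-\omega'_k)(\partial_1\chi)_k$ is $C$-Lipschitz and gives $W_1\gtrsim Ah^{d+1}{\rm Ham}(\omega,\omega')$. The risk is therefore $\gtrsim Ah$, which yields both terms.

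For $\mathcal G$, take $\alpha=\beta-1$. The density $p_\omega$ is the Jacobian determinant of $u\mapsto u+Ah\sum_k\omega_k\chi_k(u)e_1$. This map is a diffeomorphism of the cube, within $Cc$ of the identity in $C^\beta$. Its inverse is an admissible generator of $p_\omega$.

#### 4.1.2 Lower bound of $1\wedge\varepsilon_{\rm hd}$

Let $\sigma>0$, $D'=D-d\asymp D$ and $\ell=\lceil(n/\sigma^2D)^{1/(2\beta+d)}\rceil$. Use the generators $u\mapsto(u,F_\omega(u))$, where
$$F_\omega=\frac{ch^\beta}{\sqrt{D'}}\sum_k\chi_k\,\omega_k,\qquad\omega_k\in\{-1,1\}^{D'}.$$
Even if the latent variables are revealed, changing one sign gives divergence $\lesssim c^2nh^{2\beta+d}/(\sigma^2D')\lesssim c^2$. The discriminator $|x_{d+1:D}-F_\omega(x_{1:d})|$ gives
$$W_1\gtrsim\int|F_\omega-F_{\omega'}|\gtrsim h^{\beta+d}\sum_k\sqrt{{\rm Ham}(\omega_k,\omega_k')/D'}\ \ge\ \frac{h^{\beta+d}}{D'}\,{\rm Ham}(\omega,\omega').$$
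There are $\ell^dD'$ signs, so the risk is $\gtrsim h^\beta\gtrsim1\wedge\varepsilon_{\rm hd}$.

#### 4.1.3 Lower bounds of $1\wedge\sigma^{\alpha+1}$ and $1\wedge\sigma$

**Lemma 1 (An invisible perturbation).** *For large $n$ there is a function $w$ supported on $[-1,1]$, with all derivatives of order at most $\lceil\beta\rceil+1$ bounded by $1$ almost everywhere and those of lower order continuous, such that*
$$\int w=0,\qquad\int w^2\gtrapprox1,\qquad\|w*\phi\|_{L^1}\le n^{-2}.$$

Let $\sigma>0$, $\ell=\lceil1/\sigma\rceil$ and $\vartheta=1/(2\ell)$. Then $\vartheta\le\sigma$ and $\vartheta\asymp1\wedge\sigma$.

For $\mathcal G$, compare the laws of $\vartheta Te_1$, where $T$ has density $1/2$ or $1/2+w/4$ on $[-1,1]$. The quantile functions of $T$ provide admissible generators. The discriminator $\vartheta w(x_1/\vartheta)$ shows that the two laws are at distance $\gtrapprox\vartheta$.

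For $\mathcal P$, compare the densities $1$ and $1+c\vartheta^\alpha v$ on the cube, where
$$v(u)=\tilde\chi(u_{2:d})\sum_{j=1}^\ell w(u_1/\vartheta-2j+1).$$
Here $\tilde\chi$ is a fixed nonzero bump, taken equal to $1$ if $d=1$. The discriminator $\vartheta v$ gives distance $\gtrapprox\vartheta^{\alpha+1}$.

In both cases the laws of one noisy observation differ by $O(n^{-2})$ in total variation. Le Cam's two-point bound completes the proof. ∎

### 4.2 Proof of the minimax upper bound for $\mathcal P$

If $h\vee h'>\Lambda^{-2}$, then $r_{\mathcal P}\gtrapprox1$ and there is nothing to prove. Assume otherwise. In particular, $\sigma\le\Lambda^{-2}$ and $\sigma^2D/n\le\Lambda^{-2}$.

**Lemma 2 (Encoder).** *W.o.p. the first two samples have these properties: $|x-Px|\le\eta/2$ on $\mathcal M$, every cloud point is within $\eta$ of $\mathcal M$, and every point of $\mathcal M$ is within $2\eta$ of the cloud. Given such samples, w.o.p. $|PY_i-X_i|\le\eta$ throughout the third sample.*

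From now on we condition on two such samples.

**Lemma 3 (Charts).** *There are at most $C$ centers. The $\theta_m$ are $C$-Lipschitz and sum to one on $\mathcal M$. For each $m$ there is a map $G_m:B_{50\rho}\to\mathcal M$ with*
$$E_m^\top(G_m(w)-c_m)=w,\qquad\|G_m\|_{C^\beta}\le C,\qquad|G_m(w)-c_m|\le2|w|+\rho.$$
*Its image contains $\mathcal M\cap B(c_m,30\rho)$. On that image, $\mu$ is the pushforward of a density $p_m\ge c$ with $\|p_m\|_{C^\alpha}\le C$.*

**Lemma 4 (Decoders).** *W.o.p., $\max_{z\in\mathcal Z}|\hat G_m(z)-G_m(z)|\lessapprox h^\beta$.*

**Lemma 5 (Densities).** *W.o.p., $0<\hat p_m\le C$ on $\mathcal Z$. There is also a random variable $\Xi_m\ge0$ with $\mathbb E\,\Xi_m\lessapprox h'^{\alpha+1}+n^{-1/2}$ such that, w.o.p., $|\int u(\hat p_m-p_m)|\le\Xi_m$ for all $1$-Lipschitz $u$ vanishing outside $B_{3\rho}$.*

Let $f$ be the constant $1$, or a $1$-Lipschitz function with $f(0)=0$. Each $f\theta_m$ is $C$-Lipschitz. The function $u_m=(f\theta_m)\circ G_m$ is $C$-Lipschitz too, and it vanishes outside $B_{3\rho}$ because $|G_m(w)-c_m|\ge|w|$. Moreover $\int f\,d\mu=\sum_m\int u_mp_m$.

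We compare this with $\int f\,d\nu$ in three steps.

* Replacing $\hat G_m$ by $G_m$ costs $\lessapprox h^\beta$, by Lemmas 4 and 5.
* Replacing the Riemann sum of $u_m\hat p_m$ by its integral costs $O(1/n)$, since $|\nabla\hat p_m|\lesssim h'^{-d-1}\le n^2$.
* Replacing $\hat p_m$ by $p_m$ costs $C\,\Xi_m$.

The case $f=1$ controls the normalization of $\nu$. Hence
$$\mathbb E\,W_1(\hat\mu,\mu)\lessapprox h^\beta+h'^{\alpha+1}+n^{-1/2}\lessapprox r_{\mathcal P}.$$
The last step uses $\sigma^\beta\le\sigma^{\alpha+1}$ and $n^{-\beta/d}\le n^{-(\alpha+1)/(2\alpha+d)}$. ∎

### 4.3 Proof of the minimax upper bound for $\mathcal G$

Assume $r_{\mathcal G}<1$, and write $X_i=g(U_i)$. The choice of $\ell$ gives
$$\ell^{-\beta}\le r_{\mathcal G},\qquad\sigma^2DK/n\lesssim r_{\mathcal G}^2,\qquad\ell\lesssim n^{1/(2\beta+d-2)}.\tag{3}$$
In particular $n/K\gtrsim n^c$, because $\beta>1$.

**Lemma 6 (Denoising).** *In each sample, $\bar e=n^{-1}\sum_i|\hat X_i-X_i|$ satisfies $\mathbb E\bar e\lessapprox r_{\mathcal G}$.*

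**Lemma 7 (Candidates).** *$\mathbb E\min_{\nu\in\mathcal N}W_1(\nu,\mu)\lessapprox r_{\mathcal G}$.*

Let $\nu^*$ attain this minimum. With $\bar e$ and $X_i$ referring to the second sample,
$$W_1(\hat\mu,\nu^*)\le\mathcal J(\hat\mu)+\mathcal J(\nu^*)\le2\mathcal J(\nu^*)\le2\big(W_1(\nu^*,\mu)+\bar e+\Omega\big),$$
where $\Omega=\max_{f\in\mathcal F}|n^{-1}\sum_if(X_i)-\int f\,d\mu|$.

The family $\mathcal F$ is independent of the second sample, and each $f\circ g$ is $C$-Lipschitz on the cube. Let $\Pi_j$ denote averaging over dyadic cubes of side $2^{-j}$, and put $J=\lceil\log_2\ell\rceil$.

The increment $(\Pi_j-\Pi_{j-1})(f\circ g)$ is constant on the cubes of level $j$ and is bounded by $C2^{-j}$. For all $f$ at once, its empirical deviation is at most $C2^{-j}$ times the total absolute error of the $2^{jd}$ cell frequencies. That error has expectation at most $2^{jd/2}/\sqrt n$.

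The remainder $(I-\Pi_J)(f\circ g)$ is bounded by $C/\ell$. Hoeffding's inequality and $\log|\mathcal F|\lesssim K\Lambda$ control its maximum over $\mathcal F$. Therefore, by (3),
$$\mathbb E\,\Omega\lesssim\sum_{j\le J}\frac{2^{j(d/2-1)}}{\sqrt n}+\frac1\ell\sqrt{\frac{K\Lambda}n}\lessapprox\frac{1+\ell^{d/2-1}}{\sqrt n}\lesssim r_{\mathcal G}.$$
Together with Lemmas 6 and 7, this proves the bound. ∎

### 4.4 Proof of the computational lower bound in Theorem 2

Suppose such an estimator exists. We construct a test that contradicts BPC for any fixed $\delta<\min(\epsilon,1,a)/2$.

**The hard generators.** Put
$$h=1\wedge\tau^{1/(2\beta+d)},\qquad\ell=2\lceil1/h\rceil,\qquad K=\ell^d/2,\qquad\Delta=n^{-\epsilon/2}r_{\rm comp}.$$
Since $\tau\ge h^{2\beta+d}$, we have $\sigma D^{1/4}n^{-1/4}\sqrt K=\sqrt{\tau K}\gtrsim h^\beta$. Consequently
$$r_{\rm comp}\le h^\beta,\qquad r_{\rm comp}\big(1+n^{1/4}/\sqrt K\big)\lesssim\sigma D^{1/4}.\tag{4}$$

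Choose $\chi\in C_c^\infty((0,1)^d)$ with $|\chi|\le1$, odd under $u_1\mapsto1-u_1$, and with $|\chi|=1$ on a set of volume at least $1/2$. Fix $K$ of the $\ell^d$ grid cubes, and let $\chi_1,\dots,\chi_K$ be the corresponding rescaled bumps. For unit vectors $v_1,\dots,v_K$, define
$$g_v(u)=\Delta\sum_{k=1}^K\chi_k(u)\,v_k.$$
By (4), $\|g_v\|_{C^\beta}\lesssim\Delta\ell^\beta\to0$. Hence its law $\mu_v$ lies in $\mathcal G$. With $V$ uniform on the cube,
$$\mu_v=\frac12\delta_0+\frac1{2K}\sum_{k=1}^K{\rm Law}\big(\Delta\chi(V)v_k\big).$$

Take $v_k=\mathbf 1_{T_k}/\sqrt{k_2}$. Here $T_1=T$ is the planted set of columns, and we draw $T_2,\dots,T_K$ independently from the same distribution.

**Lemma 8 (Reduction).** *There is a polynomial-time randomized map of $(\mathsf A,T_2,\dots,T_K)$ with the following property. Under $H_1$, conditionally on $S,T_1,\dots,T_K$, its output is uniformly within $o(1)$ in total variation of a sample from (1) with $\mu=\mu_v$.*

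**The test.** Run the estimator on this output, and draw $\lceil K\Lambda\rceil$ points from $\hat\mu$. Stop either computation if it exceeds its polynomial time bound. For each point $x$, let $T(x)$ index its $k_2$ largest coordinates in absolute value. Declare $H_1$ if, for some $x$, at least $k_1$ rows of $\mathsf A$ each have $3k_2/4$ or more ones in $T(x)$. Since $K$ is polynomially bounded, the test is efficient.

**Error under $H_0$.** Declaring $H_1$ requires a $k_1\times k_2$ submatrix of density at least $3/4$. By Hoeffding's inequality, such a submatrix exists with probability at most $N^{k_1}D^{k_2}e^{-k_1k_2/8}\to0$.

**Error under $H_1$.** By Lemma 8 we may assume that the estimator receives an exact sample. Let $\mathcal B_k$ be the set of points within $\Delta/8$ of $\{\pm\Delta v_k\}$. Call $k$ *missed* if $\hat\mu(\mathcal B_k)\le1/(8K)$.

The $k$th latent cube sends mass at least $1/(4K)$ to $\{\pm\Delta v_k\}$. If $k$ is missed, every coupling with $\hat\mu$ moves at least $1/(8K)$ of this mass by more than $\Delta/8$. The latent cubes are disjoint, so
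$$W_1(\hat\mu,\mu_v)\ge\frac{\Delta}{64K}\,\#\{k\text{ missed}\}.$$
The $v_k$ are independent and identically distributed, and $\mu_v$ is symmetric in them. All indices are therefore equally likely to be missed, and
$$\mathbb P(1\text{ is missed})\le64\,\mathbb E\,W_1(\hat\mu,\mu_v)/\Delta=O(n^{-\epsilon/2}).$$

Thus, with probability tending to one, some sampled point has the form $x=\pm\Delta v_1+e$ with $|e|\le\Delta/8$. Pair the elements $i\in T\setminus T(x)$ with the elements $j\in T(x)\setminus T$. For each pair we have $|x_j|\ge|x_i|$. This gives $|e_i|+|e_j|\ge\Delta/\sqrt{k_2}$, and hence $e_i^2+e_j^2\ge\Delta^2/(2k_2)$. So there are at most $k_2/32$ pairs.

Every row in $S$ then has at least $31k_2/32$ ones in $T(x)$, and the test declares $H_1$. Both error probabilities tend to zero, which contradicts BPC. ∎

### 4.5 Proof of Theorem 3 and Corollary 1

**Principal components.** Let $\Sigma=\mathbb EXX^\top$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. The piecewise Taylor approximation of $g$ on $\ell^d$ cubes takes values in a subspace of dimension at most $N_s\ell^d$. Hence $\sum_{j>k}\lambda_j\lesssim k^{-2\beta/d}$. With $t=\Lambda^5\tau$, it follows that
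$$\sum_j\min(\lambda_j,t)\lesssim tK_*,\qquad\#\{j:\lambda_j>t\}\lesssim K_*.\tag{5}$$

From the first sample form $\hat\Sigma=n^{-1}\sum_iY_iY_i^\top-\sigma^2I$. The vectors $(\Sigma+tI)^{-1/2}Y_i$ have second-moment matrix at most $(1+\sigma^2/t)I$. W.o.p. their squared norms are at most $R=C\Lambda^2\sigma^2D/t$. Truncation at this level changes the second moments negligibly, since $t\ge1/n$.

By the matrix Bernstein inequality (Tropp, 2012), their empirical second-moment matrix deviates from its mean w.o.p. by at most
$$C\Lambda\sqrt{R(1+\sigma^2/t)/n}+C\Lambda^2R/n\le1/2.$$
Here we used $\sigma^2D/n\le\tau$ and $\sigma^4D/n=\tau^2$. Thus
$$(\Sigma-tI)/2\preceq\hat\Sigma\preceq(3\Sigma+tI)/2.$$

Let $P$ project onto the eigenvectors of $\hat\Sigma$ with eigenvalue above $2t$. Its rank $k$ is $\lesssim K_*$ by (5). Also $(I-P)\Sigma(I-P)\preceq5tI$. Eigenvalue interlacing and (5) give
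$${\rm tr}\,((I-P)\Sigma)\le\sum_j\min(\lambda_j,5t)\lessapprox\tau K_*=\tau^{2\beta/(2\beta+d)}.$$

**Nearest neighbours.** In a second sample put $y_i=PY_i$ and $x_i=PX_i$. Let $m=\lceil\Lambda^3n^{2/(d+2)}K_*^{d/(d+2)}\rceil$. The theorem is trivial if $m>n/2$. Otherwise, output the empirical law of the points $\bar y_i$, where $\bar y_i$ averages the $m$ nearest neighbours of $y_i$ other than itself.

Gaussian and chi-squared tail bounds show that w.o.p., for all $i\ne j$,
$$\big||y_i-y_j|^2-|x_i-x_j|^2-2\sigma^2k\big|\le\tfrac12|x_i-x_j|^2+C\Lambda^2\sigma^2\sqrt{K_*}.$$
W.o.p. each $U_i$ has $m$ other latent points within distance $C(m/n)^{1/d}$. So every selected neighbour $j$ satisfies $|x_i-x_j|\lessapprox(m/n)^{1/d}+\sigma K_*^{1/4}$.

A union bound over the at most $n^m$ subsets of size $m$ shows that w.o.p. the average of $PZ_j$ over any such subset has norm $\lesssim\sqrt{K_*/m}+\Lambda$. Hence
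$$|\bar y_i-x_i|\lessapprox\sigma K_*^{1/4}+(K_*/n)^{1/(d+2)}.$$
Finally, the empirical law of the $X_i$ has expected error $\lessapprox n^{-1/2}+n^{-1/d}$, by the dyadic argument of Section 4.3 with $2^J\asymp n^{1/d}$. The triangle inequality proves Theorem 3. ∎

**Proof of Corollary 1.** The condition on $a$ gives $K_*\ge n/D$. Therefore
$$\tau^{2\beta/(2\beta+d)}=\sigma^2K_*\sqrt{D/n}\ge\sigma^2\sqrt{K_*},\qquad\varepsilon_{\rm hd}^2\ge\sigma^2K_*D/n\ge\sigma^2.$$
As $b_0\to0$, the exponents of $\tau$, $K_*$ and $\varepsilon_{\rm hd}$ in $n$ tend to zero, and $a\to1$. For small $b_0$, the noiseless terms and $(K_*/n)^{1/(d+2)}$ are thus negligible, and $\sigma D^{1/4}\ge1$. Hence $r_{\mathcal P}\asymp r_{\mathcal G}\asymp\varepsilon_{\rm hd}$, and the bounds of Theorems 2 and 3 match. ∎

## 5 Discussion

Under high-dimensional noise, smoothness and latent dimension determine how many samples are needed. Quantitative regularity of the support affects whether an efficient algorithm can make full use of them. Being a submanifold is not enough by itself. Appending $d$ coordinates $n^{-C}u$ to the hard generators turns them into smooth embeddings, and for large $C$ this changes the sample law by only $o(1)$. What the hard instances lack is a fixed scale at which the support is a single sheet.

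Several problems remain open. We treat only $W_1$, with known smoothness and noise level, and we have not optimized running times or logarithmic factors. In particular, Theorem 1 does not identify the logarithmic rates at constant $\sigma$. Theorem 2 is conditional, and it is matched by Theorem 3 on only part of the parameter space. We also do not know whether the noiseless minimax rate on $\mathcal G$ can be attained efficiently.

## Appendix: Proofs of Remaining Results

Write $\mathbf X,\mathbf Y,\mathbf Z$ for the $n\times D$ matrices of one sample. We use the following fact twice. If $\|\mathbf Y-\hat{\mathbf X}\|_F\le\|\mathbf Y-\mathbf X'\|_F$ and $\langle\mathbf Z,\hat{\mathbf X}-\mathbf X'\rangle\le\omega\|\hat{\mathbf X}-\mathbf X'\|_F$ with $\omega\ge0$, then
$$\|\hat{\mathbf X}-\mathbf X\|_F\le\|\mathbf X'-\mathbf X\|_F+2\sigma\omega.\tag{6}$$
Indeed, expanding the squares bounds $\|\hat{\mathbf X}-\mathbf X\|_F^2-\|\mathbf X'-\mathbf X\|_F^2$ by $2\sigma\omega(\|\hat{\mathbf X}-\mathbf X\|_F+\|\mathbf X'-\mathbf X\|_F)$.

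### A.1 Proof of Lemma 1

Let $m=\lceil\beta\rceil+1$ and $k=\lceil\Lambda\rceil$. Let $J_k$ be the orthogonal polynomial of degree $k$ for the weight $(1-t^2)^m$ on $[-1,1]$. Put $w_0=(1-t^2)^mJ_k$ on this interval and $w_0=0$ elsewhere. Its moments of order less than $k$ vanish.

By Markov's inequality for polynomials, its derivatives of order at most $m$ are bounded by $Ck^{2m}\|w_0\|_\infty$. The same inequality gives $\int w_0^2\ge ck^{-2}\|w_0\|_\infty^2$. Set $w=w_0/(Ck^{2m}\|w_0\|_\infty)$. The Cauchy–Schwarz inequality and the Hermite expansion give
$$\|w*\phi\|_{L^1}^2\le\int\frac{(w*\phi)^2}{\phi}=\sum_{j\ge k}\frac{(\int t^jw)^2}{j!}\le\frac C{k!}\le n^{-4}.\qquad∎$$

### A.2 Proof of Lemma 2

Fix a small constant $\eta_1$. The lower bound on the mass of balls gives an $\eta_1$-net of $\mathcal M$ with at most $C\eta_1^{-d}$ points. Take $k_0$ at least this large. Let $\mathbf X'$ replace each row of $\mathbf X$ by a nearest net point, so that $\mathbf X'$ has rank at most $k_0$.

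The matrix $\mathbf YP$ is a best approximation of $\mathbf Y$ of rank at most $k_0$. Thus (6) applies with $\omega=\sqrt{2k_0}\|\mathbf Z\|$. W.o.p. $\|\mathbf Z\|\le\sqrt n+\sqrt D+\Lambda$, so for large $n$,
$$\frac{\|\mathbf X(I-P)\|_F}{\sqrt n}\le\frac{\|\mathbf X-\mathbf YP\|_F}{\sqrt n}\le\eta_1+C\sqrt{k_0}\,\sigma\big(1+\sqrt{D/n}\big)\le2\eta_1.$$

By Chernoff's bound on a net, w.o.p. every ball $B(x,\eta/4)$ with $x\in\mathcal M$ contains at least $c\eta^dn$ points $X_i$ of each sample. One of those in the first sample satisfies $|(I-P)X_i|\le2\eta_1/\sqrt{c\eta^d}$. This is at most $\eta/4$ when $\eta_1$ is small. Hence $|(I-P)x|\le\eta/2$.

The later samples are independent of $P$. For them, w.o.p. $\sigma|PZ_i|\le\sigma(\sqrt{k_0}+\Lambda)\le\eta/2$. All the claims follow. ∎

### A.3 Proof of Lemma 3

The centers are $\rho$-separated and lie within $\eta$ of $\mathcal M$. The lower bound on the mass of balls therefore bounds their number. Every point of $\mathcal M$ is within $2\rho$ of a center, which gives the claims about $\theta_m$.

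Fix $m$ and choose $x\in\mathcal M$ with $|x-c_m|\le\eta$. Let $\mathcal T$ be the tangent space at $x$, and put $\zeta=\eta/\rho+\rho^{\min(\beta-1,1)}$. Consider the vectors $(y-c_m)/\rho$, for cloud points $y\in B(c_m,\rho)$. They have norm at most one. By Taylor expansion of $G_x$, each lies within $C\zeta$ of $\mathcal T$, and every vector of length $1/2$ in $\mathcal T$ lies within $C\zeta$ of one of them.

Any subspace of dimension less than $d$ is orthogonal to some unit vector of $\mathcal T$. So each greedy residual has length at least $1/2-C\zeta\ge1/4$. By induction over the $d$ steps, the columns of $E_m$ lie within $C\zeta$ of $\mathcal T$. Hence $E_m^\top E_x$ is within $C\zeta$ of an orthogonal matrix.

Put $\Phi(u)=E_m^\top(G_x(u)-c_m)$ on $B_{200\rho}$. For small $\rho$ and $\zeta$, its derivative stays within $1/10$ of that orthogonal matrix, and $|\Phi(0)|\le\eta$. Thus $\Phi$ is injective and its image contains $B_{50\rho}$. Its inverse has bounded $C^\beta$ norm there, by the inverse function theorem in $\mathbb R^d$. Set
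$$G_m=G_x\circ\Phi^{-1},\qquad p_m=(p_x\circ\Phi^{-1})\,|\det\nabla\Phi^{-1}|.$$
The stated bounds follow, using $\alpha\le\beta-1$ for the density. Finally, any $y\in\mathcal M\cap B(c_m,30\rho)$ equals $G_x(u)$ with $|u|\le31\rho$ and $|\Phi(u)|<30\rho$. So $y$ lies in the image of $G_m$. ∎

### A.4 Proof of Lemma 4

We suppress $m$ on $E_m$ and $c_m$, and put $F(w)=(I-EE^\top)(G_m(w)-c)$. By Lemmas 2 and 3, w.o.p. the set $I_m$ contains every $i$ with $X_i\in G_m(B_{8\rho})$, and every $i\in I_m$ has $X_i=G_m(w_i)$ for some $w_i$. For such $i$,
$$W_i=w_i+\sigma\xi_i,\qquad V_i=F(w_i)+\sigma Z_i^\perp.$$
Here $\xi_i=E^\top Z_i$ and $Z_i^\perp=(I-EE^\top)Z_i$ are independent of each other and of $X_i$.

**Localization.** Fix $z\in\mathcal Z$. Put $\lambda=\sigma/h$, $t_i=(w_i-z)/h$, and
$$J=\{i:X_i\in G_m(B(z,2\Lambda h))\}.$$
This set does not depend on the noise. W.o.p. we have $J\subset I_m$, $|J|\lessapprox nh^d$, $|\xi_i|\le\Lambda$ and $|V_i|\le C\sqrt n$. For $i\in I_m\setminus J$ we then have $|T_i|\ge\Lambda$. By (2), restricting the sums to $J$ changes $\hat B$ and $\hat b$ by at most $n^{-10}$. We make this restriction.

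**The design matrix.** By (2),
$$\mathbb E\hat B=\int_{|t|<2\Lambda}\psi(t)\psi(t)^\top\phi(t)\,p_m(z+ht)\,dt,$$
which is bounded below by a positive constant times the identity. The summands in each entry are bounded by $C$ and have second moment at most $Ch^d$. Since $nh^d\ge\Lambda^3$, Bernstein's inequality gives $\|\hat B^{-1}\|\le C$ w.o.p.

**The residual.** Write $F(z+ht)=A^\top\psi(t)+R(t)$, with $|R(t)|\le Ch^\beta|t|^\beta$. The first row of $A$ is $F(z)^\top$, and the other rows have norm at most $Ch$. Then
$$nh^d(\hat b-\hat BA)=\sum_{i\in J}\Gamma_iA+\sum_{i\in J}K^\lambda_\psi(T_i)R(t_i)^\top+\sigma\sum_{i\in J}K^\lambda_\psi(T_i)(Z_i^\perp)^\top,$$
where $\Gamma_i=K^\lambda_\psi(T_i)\psi(t_i)^\top-K^\lambda_{\psi\psi^\top}(T_i)$. We bound the three sums in turn.

* Condition on the $X_i$. By (2), $\Gamma_i$ has mean zero, and its entries are Lipschitz functions of $\xi_i$ with constant $\lessapprox\lambda$. Gaussian concentration gives $\|\sum_J\Gamma_i\|\lessapprox\lambda\sqrt{|J|}$ w.o.p. The first column of $\Gamma_i$ vanishes identically, so only the rows of $A$ of size $O(h)$ contribute. The first sum is therefore $\lessapprox\sigma\sqrt{|J|}$.
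* The second sum is $\lessapprox|J|h^\beta$.
* Given the $(X_i,\xi_i)$, each row of the third sum is a centered Gaussian vector with covariance at most $C\sigma^2|J|\,I_D$. Its norm is $\lessapprox\sigma\sqrt{|J|D}$ w.o.p.

Consequently
$$|\hat G_m(z)-G_m(z)|\lessapprox h^\beta+\sigma\sqrt{D/(nh^d)}\le2h^\beta.$$
A union bound over $\mathcal Z$ completes the proof. ∎

### A.5 Proof of Lemma 5

Define $\tilde p$ on $\mathbb R^d$ like $\hat p_m$, but summing over $\{i:X_i\in G_m(B_{8\rho})\}$. As in the previous proof, w.o.p. $|\tilde p-\hat p_m|\le n^{-10}$ on $B_{3\rho}$. Let $\bar p$ be a compactly supported function with $\|\bar p\|_{C^\alpha}\le C$ that equals $p_m$ on $B_{4\rho}$. By (2), for $z\in B_{3\rho}$,
$$\mathbb E\tilde p(z)=\int q_0(t)\phi(t)\,\bar p(z+h't)\,dt+O(n^{-10}).$$
The right side is $p_m(z)+O(h'^\alpha)$. Since $nh'^d\ge\Lambda^3$, Bernstein's inequality gives the first claim.

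For $u$ as in the lemma, put $\Psi(y)=\int u(z)\bar p(z+y)\,dz$. Then $\nabla\Psi(y)=-\int\nabla u(z)\,\bar p(z+y)\,dz$, so $\|\Psi\|_{C^{\alpha+1}}\le C$. The vanishing moments of $q_0\phi$ give
$$\int u\,(\mathbb E\tilde p-p_m)=\int q_0(t)\phi(t)\big(\Psi(h't)-\Psi(0)\big)dt+O(n^{-10})=O(h'^{\alpha+1}).$$

For the stochastic part we use Sobolev duality, as in Divol (2022). Since $\|u\|_{H^1}\le C$,
$$\Big|\int u\,(\tilde p-\mathbb E\tilde p)\Big|\le C\|\tilde p-\mathbb E\tilde p\|_{H^{-1}}.$$
The Fourier transform of $K_{q_0}^{\sigma/h'}$ is bounded by $Ce^{-|y|^2/4}$. By independence of the summands,
$$\mathbb E\|\tilde p-\mathbb E\tilde p\|_{H^{-1}}^2\lesssim\frac1n\int\frac{e^{-h'^2|y|^2/2}}{1+|y|^2}\,dy\lessapprox\frac{1+h'^{2-d}}n\le\frac1n+h'^{2\alpha+2}.$$
Take $\Xi_m=C\big(h'^{\alpha+1}+\|\tilde p-\mathbb E\tilde p\|_{H^{-1}}\big)$. ∎

### A.6 Proof of Lemma 6

For a grid assignment $u=(u_1,\dots,u_n)$, let $\mathcal S_u\subset\mathbb R^n$ be the space of evaluations of scalar piecewise polynomials at $u$. Its dimension is at most $N_sK$.

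Let $u'$ round the true latent variables to the grid. Let $\mathbf X'$ evaluate the piecewise Taylor approximation of $g$ at $u'$. Each of its rows has error $\lesssim\ell^{-\beta}+1/n$.

Let $\hat{\mathbf X}$ be the least-squares fit before projection, with assignment $\hat u$. The columns of $\hat{\mathbf X}-\mathbf X'$ lie in $\mathcal S_{\hat u}+\mathcal S_{u'}$. Thus (6) applies with $\omega=\max_{u,v}\|\Pi_{u,v}\mathbf Z\|_F$, where $\Pi_{u,v}$ projects onto $\mathcal S_u+\mathcal S_v$.

Each squared norm in this maximum is chi-squared with at most $2N_sKD$ degrees of freedom, and there are at most $(n+1)^{2dn}$ pairs. Hence $\mathbb E\omega^2\lesssim KD+n\Lambda$. Projection onto the ball only reduces the errors. By (3),
$$\mathbb E\bar e\lesssim\ell^{-\beta}+1/n+\sigma\sqrt{KD/n}+\sigma\sqrt\Lambda\lessapprox r_{\mathcal G}.\qquad∎$$

### A.7 Proof of Lemma 7

Fix $N_s$ points of $(0,1)^d$ at which polynomials of degree at most $s$ can be interpolated uniquely. Choose small balls around them so that any selection of one point from each ball has Lagrange polynomials with coefficients bounded by a constant. Take $C_0$ to be this constant plus one. Copy the balls into each of the $K$ cubes.

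Since $n/K\gtrsim n^c$, w.o.p. each copy contains at least $cn/K$ latent points of the first sample. From each copy in a cube $Q$, select the point with the smallest error $e_i=|\hat X_i-X_i|$. That error is at most $(CK/n)\sum_{U_i\in Q}e_i$.

Interpolate the values $\hat X_i$ at the selected points, and round the coefficients of the Lagrange polynomials to $n^{-1}\mathbb Z$. This gives a candidate map $\gamma$. Interpolation reproduces the Taylor polynomial of $g$, so
$$\sup_Q|\gamma-g|\lesssim\ell^{-\beta}+\frac1n+\frac Kn\sum_{U_i\in Q}e_i.$$
Averaging over the cubes gives $\int|\gamma-g|\lesssim r_{\mathcal G}+\bar e$. This integral bounds the $W_1$ distance between the two pushforwards. All candidates are uniformly bounded, so the exceptional event is negligible. Lemma 6 finishes the proof. ∎

### A.8 Proof of Lemma 8

Put
$$p=\frac1{K+1},\qquad\kappa=\Lambda^3\big(1+\sqrt{pB}\big),\qquad\lambda=\frac{\Delta\kappa}{\sigma\sqrt{k_2}}.$$
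We have $B\lesssim n^{1/2+\delta}$ and $k_2\gtrsim D^{1/2}n^{-\delta}$. So (4) gives $\lambda\lesssim\Lambda^3n^{\delta-\epsilon/2}$. In particular $\lambda\le1/(2\Lambda)$ for large $n$.

**Gaussianization.** Independently replace each entry $1$ of $\mathsf A$ by a draw from the density proportional to $\phi(x-\lambda)\mathbf 1_{|x|\le\Lambda}$. Replace each entry $0$ by a draw from the density proportional to $(2\phi(x)-\phi(x-\lambda))\mathbf 1_{|x|\le\Lambda}$. The latter is nonnegative because $\phi(x-\lambda)/\phi(x)\le e^{1/2}$ on this interval. Both can be sampled by rejection from Gaussians.

A planted entry becomes $N(\lambda,1)$ and a fair bit becomes $N(0,1)$, each up to total variation $O(e^{-c\Lambda^2})$. Up to total error $o(1)$, we therefore have a matrix
$$\mathbf W=\lambda\mathbf 1_S\mathbf 1_T^\top+\mathbf Z_1,$$
where $\mathbf Z_1$ has independent standard Gaussian entries.

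**Spreading the planted rows.** Draw an $N\times N$ block-diagonal matrix $\mathbf H$, whose $B\times B$ blocks correspond to the row blocks of $\mathsf A$. Within the blocks the entries are independent. Each is distributed as $\chi(V)$ with probability $p$ and is zero otherwise.

These entries are centered, are bounded by one, and have variance at most $p$. The matrix Bernstein inequality gives $\|\mathbf H\|\le\kappa$ w.o.p. If this fails, we return an arbitrary output. Otherwise, with a fresh standard Gaussian matrix $\mathbf Z_2$, form
$$\mathbf Y'=\sigma\Big(\kappa^{-1}\mathbf H\mathbf W+\big(I-\kappa^{-2}\mathbf H\mathbf H^\top\big)^{1/2}\mathbf Z_2\Big).$$
Given $\mathbf H$, each noise column has covariance exactly $\sigma^2I$, and the columns are independent. Hence
$$\mathbf Y'=\Delta(\mathbf H\mathbf 1_S)v_1^\top+\sigma\mathbf Z,$$
where $\mathbf Z$ is standard Gaussian conditionally on $\mathbf H$.

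The set $S$ meets every block exactly once. So each coordinate of $\mathbf H\mathbf 1_S$ is a single entry of $\mathbf H$, and different coordinates use different entries. Up to total variation $o(1)$, the rows of $\mathbf Y'$ are therefore independent noisy observations from
$$(1-p)\,\delta_0+p\,{\rm Law}\big(\Delta\chi(V)v_1\big).$$

**Adding the other excursions.** Keep the first $n$ rows. Independently, with probability $(K-1)/(2K)$, replace each row by a fresh draw of $\Delta\chi(V)v_k+\sigma Z$, with $k$ uniform on $\{2,\dots,K\}$. Each index $k\ge2$ then has weight $1/(2K)$. The hidden index $1$ has weight $p(K+1)/(2K)=1/(2K)$, and the remaining weight $1/2$ is at the origin. This is the law $\mu_v$. ∎
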